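\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[titletoc,title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{Aremark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\operatorname{Leb}}

\title{\bf On the length of polyhedral confidence intervals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals from the polyhedral method can be very long.
\cite{kl2021} made this precise: the interval for the mean parameter of a
truncated normal distribution has infinite expected length if the truncation
set is bounded on at least one side, and its length obeys explicit bounds
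otherwise. We give a short proof of this theorem. The infinite mean comes
from one chain of inequalities, which bounds the expected length from below
by a multiple of the expected reciprocal distance between the observation
and the boundary. No Gaussian tail estimate and no analysis of the interval's
endpoints is needed for this. The two upper bounds take one display each.
We also recover the consequences for the two Lasso intervals, closing a small
gap along the way, and the lower bound on the quantiles of the length.
\end{abstract}

\section{Introduction}

\cite{kl2021}, henceforth KL, determined when the post-model-selection
confidence intervals of \cite{lee2016} have infinite expected length. These
intervals come from the polyhedral method, which reduces inference after the
Lasso to inference from a normal distribution that is truncated to a set $T$.
With $\hat m$ the selected model and $\hat s$ the signs of its Lasso
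coefficients, the method yields one interval that has coverage probability
$1-\alpha$ given $(\hat m,\hat s)$, and another that has coverage probability
$1-\alpha$ given $\hat m$.

The main theorem of KL, their Proposition~1, is a dichotomy. If $T$ is
bounded above or below, the expected length is infinite; if not, the length
is bounded. From this they deduce that the first Lasso interval always has
infinite expected length, and they characterize when the second one does.
Our aim is a simpler proof of the theorem and of these consequences.

\subsection{Overview of findings}

Let $W$ be normal with mean $\theta$ and variance $\varsigma^2$, truncated
to $T$, and suppose that $b=\sup T$ is finite. We show that every confidence
set $C(W)$ for $\theta$ at level $1-\alpha$ satisfies
\begin{equation}\label{key}
E\big[\Leb(C(W))\big]\quad\geq\quad
(1-\alpha)\,\varsigma^2\,E\left[\frac{1}{b-W}\right],
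\end{equation}
where $\Leb$ is Lebesgue measure. The right-hand side is infinite because
the density of $W$ has a positive limit at $b$. The proof of \eqref{key} is
the single display in Lemma~\ref{le:tilt}.

KL reach the infinite mean through four lemmata. These treat ratios of
Gaussian tails; the monotonicity of the truncated c.d.f.\ in $\theta$; the
continuity, monotonicity and divergence of the interval's endpoints; and
their rate of divergence. Of these facts, our proof of the dichotomy retains
only the second, which is needed to define the interval. For the upper
bounds, two elementary comparisons replace their estimates and derivative
computations; see Proposition~\ref{prop:main} and Appendix~\ref{app:main}.

Propositions~\ref{prop:signs} and~\ref{prop:model} are the results of KL on
the two Lasso intervals, and Proposition~\ref{prop:quant} is their bound on
the quantiles of the length. All four propositions are proved under the
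original assumptions and with the original constants. No result of KL is
used. We do not revisit their simulations, their remarks on unknown variance,
or their corollary on very small and very large models (but see
Remark~\ref{example}).

We continue with a review of related work. Section~\ref{sec:setting} defines
the intervals, Section~\ref{sec:results} states the results, and
Section~\ref{sec:discussion} comments on their scope. The proofs are in the
appendix.

\subsection{Context and related results}

Writing expected length as an integral of false coverage probabilities is due
to \cite{ghosh1961} and \cite{pratt1961}, and this is the first step of our
argument. The closest recent work concerns inference on the largest of
several observations. In that setting, \citet[Section~2.3]{hoff2025} show
that every procedure with conditional coverage control has infinite expected
width. \citet[Proposition~1(iii)]{qu2026} obtain infinite expected measure
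for every confidence set that is valid given the label of the winner, by
applying the Ghosh--Pratt identity along paths of parameters. Hence neither
the use of that identity in selective inference nor the passage from one
interval to all valid confidence sets originates here.

What we add is the way in which the Ghosh--Pratt integral is evaluated. We
never estimate the rate at which false coverage probabilities decay. They are
bounded from below by a multiple of a Laplace transform, whose integral is
known exactly. We are not aware of an earlier statement of \eqref{key},
although we have not compared it in detail with the proofs in these two
preprints.

The remaining arguments have the following sources. The first upper bound
rests on KL's idea of comparing the truncated with the untruncated c.d.f.,
and the second on the classical `new better than used' property of the
half-normal law. The reduction of the Lasso results to the dichotomy follows
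KL, apart from the positive-measure argument in Appendix~\ref{app:model}.
The boundary limit behind the quantile bound is KL's Lemma~A.4. We reprove it
by a change of scale, as do \citet[Online Appendix, Lemma~S1]{hoshino2026}
in the case where $T$ is an interval.

\section{Assumptions and confidence intervals}\label{sec:setting}

Fix $\alpha\in(0,1)$, and write $\Phi$ and $\phi$ for the standard normal
c.d.f.\ and density. Let $\varsigma^2>0$, and let
$$
T=\bigcup_{i=1}^K(a_i,b_i),\qquad
-\infty\leq a_1<b_1\leq a_2<\dots<b_K\leq\infty .
$$
The law of a $N(\vartheta,\varsigma^2)$ variable conditioned to lie in $T$ is
denoted by $TN(\vartheta,\varsigma^2,T)$, its c.d.f.\ by $F_\vartheta$, and
its density by $f_\vartheta$. For $w\in T$, the equations
$$
F_{L(w)}(w)=1-\frac\alpha2
\qquad\text{and}\qquad
F_{U(w)}(w)=\frac\alpha2
$$
have unique solutions by Lemma~\ref{le:mono}. By the same lemma,
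$\vartheta\in[L(w),U(w)]$ if and only if
$\alpha/2\leq F_\vartheta(w)\leq1-\alpha/2$. If
$W\sim TN(\vartheta,\varsigma^2,T)$, then $F_\vartheta(W)$ is uniformly
distributed, so $[L(W),U(W)]$ covers $\vartheta$ with probability $1-\alpha$.
A general confidence set $C$ is always assumed to be measurable, in the sense
that the indicator of $\vartheta\in C$ is jointly measurable in $\vartheta$
and the data.

For the regression problem, let $Y\sim N(\mu,\sigma^2I_n)$, where only
$\sigma^2>0$ is known. Let $X=(x_1,\dots,x_p)$ be a fixed $n\times p$ matrix
with columns in general position, and let $\lambda>0$. The Lasso minimizes
$\frac12\|Y-X\beta\|^2+\lambda\|\beta\|_1$ over $\beta\in\R^p$. The support
of the minimizer is $\hat m$, and the signs of its non-zero entries form
$\hat s$. Throughout, $m$ is a non-empty model with $P(\hat m=m)>0$, $X_m$
is the corresponding submatrix of $X$, and $\mathcal S_m^+$ is the set of
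sign-vectors $s$ with $P(\hat m=m,\hat s=s)>0$.

Two known facts are needed to define the intervals. First, the minimizer is
unique and $X_m$ has full column rank \citep{tibshirani2013}. Set
$$
G=(X_m'X_m)^{-1}\qquad\text{and}\qquad
\beta_s(y)=G(X_m'y-\lambda s)\quad\text{for } s\in\{-1,1\}^{|m|}.
$$
Second \citep{lee2016}, the event $\{\hat m=m,\hat s=s\}$ coincides up to a
null set with $\{Y\in H_s\}$, where $H_s$ is the open convex polyhedron of
all $y\in\R^n$ that satisfy
\begin{equation}\label{polyh}
s_j\,\beta_s(y)_j>0\quad(1\leq j\leq|m|),
\qquad
\big|x_i'\big(y-X_m\beta_s(y)\big)\big|<\lambda\quad(i\notin m).
\end{equation}
We put $H=\bigcup_{s\in\mathcal S_m^+}H_s$.

The target of inference is $\eta'\mu$, where $\eta=X_mG\gamma$ for a given
non-zero $\gamma\in\R^{|m|}$. Let $Q$ be the orthogonal projection onto
$\eta^\perp$. For $z\in\eta^\perp$, define
$$
T_{m,s}(z)=\big\{w\in\R:\ z+w\eta/\|\eta\|^2\in H_s\big\}
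\qquad\text{and}\qquad
T_m(z)=\bigcup_{s\in\mathcal S_m^+}T_{m,s}(z).
$$
Each $T_{m,s}(z)$ is an open interval, possibly empty. Because $\eta'Y$ and
$QY$ are independent, we have for $s\in\mathcal S_m^+$ that
\begin{equation}\label{cond}
\begin{aligned}
\eta'Y\mid\{Y\in H_s,\ QY=z\}\quad&\sim\quad
 TN\big(\eta'\mu,\ \sigma^2\|\eta\|^2,\ T_{m,s}(z)\big),\\
\eta'Y\mid\{Y\in H,\ QY=z\}\quad&\sim\quad
 TN\big(\eta'\mu,\ \sigma^2\|\eta\|^2,\ T_m(z)\big).
\end{aligned}
\end{equation}
The Lasso intervals $[L_{m,s}(y),U_{m,s}(y)]$, for $y\in H_s$, and
$[L_m(y),U_m(y)]$, for $y\in H$, are both given by $[L(\eta'y),U(\eta'y)]$
with $\varsigma^2=\sigma^2\|\eta\|^2$. The first is computed with
$T=T_{m,s}(Qy)$ and the second with $T=T_m(Qy)$.

\section{Analytical results}\label{sec:results}

\subsection{Mean confidence interval length}

We begin with the dichotomy.

\begin{proposition}[Truncated normal observation]\label{prop:main}
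Let $W\sim TN(\theta,\varsigma^2,T)$.
\begin{enumerate}
\item[(i)] If $T$ is bounded above or below, then $E[U(W)-L(W)]=\infty$.
More generally, $E[\Leb(C(W))]=\infty$ for each confidence set $C$ whose
coverage probability is at least $1-\alpha$ at all parameter values.
\item[(ii)] If $T$ is bounded neither above nor below, then, for all $w\in T$,
$$
\frac{U(w)-L(w)}{\varsigma}
\ \leq\ 2\Phi^{-1}\Big(1-\frac{p_\ast\alpha}{2}\Big)
\ \leq\ 2\Phi^{-1}\Big(1-\frac\alpha2\Big)+\frac{a_K-b_1}{\varsigma}.
$$
Here $p_\ast=\inf_{\vartheta\in\R}P(N(\vartheta,\varsigma^2)\in T)$, and
$a_K-b_1$ is read as $0$ if $K=1$.
\end{enumerate}
\end{proposition}

The reason for (i) is that raising the parameter by $t\varsigma^2$ reweights
the law of $W$ by $e^{-t(b-W)}$, where $b=\sup T$. Before normalization,
these weights never exceed one, and their integral over $t>0$ is $1/(b-W)$.

In view of \eqref{cond}, the behavior of the two Lasso intervals is decided
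by the sets $T_{m,s}(z)$ and $T_m(z)$.

\begin{proposition}[Conditioning on model and signs]\label{prop:signs}
For each $s\in\{-1,1\}^{|m|}$, the sets $T_{m,s}(z)$, $z\in\eta^\perp$, are
all bounded above or all bounded below. For each $s\in\mathcal S_m^+$,
$$
E\big[\,U_{m,s}(Y)-L_{m,s}(Y)\ \big|\ \hat m=m,\ \hat s=s\,\big]
\quad=\quad\infty .
$$
\end{proposition}

Since lengths are non-negative, the mean of
$U_{\hat m,\hat s}-L_{\hat m,\hat s}$ is then also infinite given $\hat m=m$,
and unconditionally.

\begin{proposition}[Conditioning on the model]\label{prop:model}
We have
$$
E\big[\,U_m(Y)-L_m(Y)\ \big|\ \hat m=m\,\big]\quad=\quad\infty
$$
if and only if $T_m(Qy)$ is bounded above or below for at least one $y\in H$.
\end{proposition}

\subsection{Quantiles of confidence interval length}

For $W\sim TN(\theta,\varsigma^2,T)$ and $0<\kappa<1$, let $q(\kappa)$ be the
smallest number $x$ with $P(U(W)-L(W)\leq x)\geq\kappa$.

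\begin{proposition}\label{prop:quant}
If $b=\sup T$ is finite, then
$$
\liminf_{\kappa\nearrow1}\ (1-\kappa)\,q(\kappa)\quad\geq\quad
\varsigma\,\log\Big(\frac{2-\alpha}{\alpha}\Big)\,
\frac{\phi((b-\theta)/\varsigma)}{\Phi((b-\theta)/\varsigma)}.
$$
If $a=\inf T$ is finite, the same holds with $\theta-a$ in place of $b-\theta$.
\end{proposition}

By \eqref{cond}, this bound applies to the quantiles of both Lasso intervals
given the selection event and $QY$, whenever the truncation set is bounded on
one side.

\section{Discussion}\label{sec:discussion}

Normality plays almost no role in \eqref{key}. The proof needs only an
exponential family whose natural statistic is bounded on one side. The
resulting bound is infinite as soon as the density of that statistic stays
away from zero near the boundary. Randomizing the selection step removes
the boundary, in agreement with the bounded lengths found by \cite{kl2024}.

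The argument also works directly in $\R^n$. Remark~\ref{allsets} shows that
the infinite mean in Proposition~\ref{prop:signs} is shared by every
confidence set for $\eta'\mu$ that is valid given $\{\hat m=m,\hat s=s\}$ for
all $\mu\in\R^n$. As long as $\mu$ is unrestricted, it therefore cannot be
avoided by dropping the conditioning on $QY$. This parallels the findings of
\cite{hoff2025} and \cite{qu2026} on winners.

\begin{appendices}

\section{Auxiliary results}

Applying the map $v\mapsto(v-\theta)/\varsigma$ to $W$, to $T$ and to the
parameter transforms $L$ and $U$ by the same map and leaves $p_\ast$
unchanged. In Lemma~\ref{le:mono} and in the proofs of
Propositions~\ref{prop:main} and~\ref{prop:quant}, we may therefore take
$\theta=0$ and $\varsigma=1$. Then
\begin{equation}\label{tilt}
f_\vartheta(v)\quad\propto\quad e^{\vartheta v}f_0(v).
\end{equation}
The reflection $v\mapsto-v$ turns $[L,U]$ into $[-U,-L]$, so among sets $T$
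that are bounded on one side it suffices to treat those bounded above.

The first lemma ensures that $L$ and $U$ are well-defined.

\begin{lemma}\label{le:mono}
For $w\in T$, the map $\vartheta\mapsto F_\vartheta(w)$ is a strictly
decreasing bijection from $\R$ onto $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{tilt},
$$
\frac{1-F_\vartheta(w)}{F_\vartheta(w)}\quad=\quad
\frac{\int_w^\infty e^{\vartheta(v-w)}f_0(v)\,dv}
     {\int_{-\infty}^w e^{\vartheta(v-w)}f_0(v)\,dv}.
$$
As $T$ is open, $f_0$ has mass on both sides of $w$. By monotone and dominated
convergence, the numerator increases continuously and strictly from $0$ to
$\infty$ as $\vartheta$ runs through $\R$, and the denominator decreases
likewise from $\infty$ to $0$.
\end{proof}

\begin{lemma}\label{le:tilt}
Let $D>0$ be a random variable and $C$ a measurable random subset of $\R$,
both defined under a probability measure $P$. For $t>0$, let $P_t$ have
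density $e^{-tD}/E[e^{-tD}]$ with respect to $P$. If
$P_t(t\in C)\geq1-\alpha$ for all $t>0$, then
$E[\Leb(C)]\geq(1-\alpha)E[1/D]$.
\end{lemma}

\begin{proof}
Using, in turn, Tonelli's theorem with $e^{-tD}\leq1$, the hypothesis, and
Tonelli's theorem again, we get
\begin{align*}
E[\Leb(C)]\ &\geq\ \int_0^\infty E\big[e^{-tD}\,1\{t\in C\}\big]\,dt\\
&\geq\ (1-\alpha)\int_0^\infty E\big[e^{-tD}\big]\,dt
\ =\ (1-\alpha)\,E[1/D]. \qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

\begin{proof}[Proof of (i)]
Let $b=\sup T<\infty$ and $D=b-W$. By \eqref{tilt}, the law of $W$ under the
measure $P_t$ of Lemma~\ref{le:tilt} is $TN(t,1,T)$. The hypothesis of the
lemma is thus the coverage property of $C(W)$, and its conclusion is
\eqref{key}. Finally, $E[1/(b-W)]=\infty$ because $f_0(b-)>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Set $\delta=(a_K-b_1)/2$. The complement of $T$ lies in an interval of length
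$2\delta$, and the normal probability of such an interval is largest when it
is centered at the mean. Hence $p_\ast\geq2\Phi(-\delta)>0$.

Truncation to $T$ multiplies the probability of any event by at most
$1/p_\ast$. Writing $L=L(w)$ and $U=U(w)$, we obtain
$$
\frac\alpha2=F_U(w)\leq\frac{\Phi(w-U)}{p_\ast}
\qquad\text{and}\qquad
\frac\alpha2=1-F_L(w)\leq\frac{\Phi(L-w)}{p_\ast}.
$$
So $U-w$ and $w-L$ are both at most $\Phi^{-1}(1-p_\ast\alpha/2)$. Adding
these bounds gives the first inequality.

For the second, let $N\sim N(0,1)$ and $\zeta=\Phi^{-1}(1-\alpha/2)>0$. The
function $r(v)=\phi(v+\delta)/\phi(v)=e^{-\delta v-\delta^2/2}$ is
non-increasing, so that
$$
\frac{\Phi(-\zeta-\delta)}{\alpha/2}
\ =\ E[r(N)\mid N>\zeta]
\ \leq\ E[r(N)\mid N>0]
\ =\ 2\Phi(-\delta)\ \leq\ p_\ast .
$$
This says that $\Phi^{-1}(1-p_\ast\alpha/2)\leq\zeta+\delta$, as required.
\end{proof}

\section{Proof of Proposition~\ref{prop:signs}}

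\begin{proof}
Since $X_m'\eta=\gamma$, we have
$\beta_s(z+w\eta/\|\eta\|^2)=\beta_s(z)+w\,G\gamma/\|\eta\|^2$. Choose $j$
with $(G\gamma)_j\neq0$. The $j$-th sign constraint in \eqref{polyh} then
confines $w$ to a half-line whose direction does not depend on $z$. This is
the first claim. The second follows from \eqref{cond} and
Proposition~\ref{prop:main}(i) by conditioning on $QY$.
\end{proof}

\begin{Aremark}\label{allsets}
Let $s\in\mathcal S_m^+$, and let $C(Y)$ cover $\eta'\mu$ with probability at
least $1-\alpha$ given $Y\in H_s$, for every $\mu\in\R^n$. Then
$E[\Leb(C(Y))\mid Y\in H_s]=\infty$ for every $\mu$.

To see this, delete redundant linear inequalities from the description of
$H_s$, one at a time, until none is redundant. As $H_s$ is non-empty and
contains no line parallel to $\eta$, one of the remaining inequalities, say
$g'y<d$, has $g'\eta\neq0$. Some point violates only this inequality. The
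segment from that point to a point of $H_s$ meets the hyperplane $g'y=d$ at a
point where the other inequalities hold, and $H_s$ contains a half-ball
centered there. Hence $D=d-g'Y$ satisfies $E[1/D\mid Y\in H_s]=\infty$.
Replacing $\mu$ by $\mu+t\sigma^2g$ reweights the conditional law of $Y$ in
proportion to $e^{-tD}$ and shifts the target by $t\sigma^2g'\eta$. Now apply
Lemma~\ref{le:tilt} to the set $(C(Y)-\eta'\mu)/(\sigma^2g'\eta)$.
\end{Aremark}

\section{Proof of Proposition~\ref{prop:model}}\label{app:model}

\begin{proof}
Suppose first that $T_m(Qy)$ is unbounded on both sides for every $y\in H$.
Each finite endpoint $w$ of one of its intervals solves
$g'(Qy+w\eta/\|\eta\|^2)=d$, where $g'y<d$ is one of the finitely many linear
inequalities that define the sets $H_s$, and where $g'\eta\neq0$. So these
endpoints are bounded in absolute value by a constant multiple of $1+\|y\|$.
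By Proposition~\ref{prop:main}(ii), the same is true of $U_m(y)-L_m(y)$, whose
conditional mean is therefore finite.

Conversely, suppose that $T_m(Qy_0)$ is bounded above for some $y_0\in H$; for
boundedness from below, replace $\eta$ by $-\eta$. By \eqref{cond} and
Proposition~\ref{prop:main}(i), it is enough to show that $T_m(Qy)$ is bounded
above on a subset of $H$ of positive Lebesgue measure. The points $y$ at which
it is unbounded above form the union of the convex sets
$$
R_s=\{y:\ y+t\eta\in H_s\text{ for all sufficiently large }t\},
\qquad s\in\mathcal S_m^+ .
$$
These sets are at positive distance from each other. Indeed, take
$s\neq\tilde s$ and put $h=X_mG(s-\tilde s)\neq0$. For $y\in H_s$ and
$\tilde y\in H_{\tilde s}$, the sign constraints in \eqref{polyh} give
$$
0\ \leq\ (s-\tilde s)'\big(\beta_s(y)-\beta_{\tilde s}(\tilde y)\big)
\ =\ h'(y-\tilde y)-\lambda\|h\|^2 ,
$$
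so that $\|y-\tilde y\|\geq\lambda\|h\|$. Adding $t\eta$ to both points shows
that this also holds for $y\in R_s$ and $\tilde y\in R_{\tilde s}$.

A sufficiently small ball $B\subseteq H$ centered at $y_0$ thus meets at most
one of the sets $R_s$. That set is convex and does not contain $y_0$, so it is
disjoint from its reflection through $y_0$ and covers at most half the volume
of $B$. On the rest of $B$, the set $T_m(Qy)$ is bounded above.
\end{proof}

\begin{Aremark}\label{example}
In place of the last step, KL assert that boundedness persists on a whole
neighborhood of $y_0$. This can fail, because a constraint that is constant
along $\eta$ can make $T_{m,s}(z)$ empty. Take $n=p=2$, $x_1=(1,0)'$,
$x_2=(1,1)'$, $\lambda=1$ and $\eta=(1,0)'$. For $m=\{1,2\}$, \eqref{polyh}
gives $T_m(Qy)=(3,\infty)$ if $y_2=2$, but
$T_m(Qy)=(-\infty,y_2-3)\cup(y_2+1,\infty)$ if $y_2>2$.

Such constraints also affect the corollary in KL (we refer to the arXiv
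version) that asserts a finite mean whenever $|m|=1$. For $m=\{1\}$ in the
same example,
$$
H_{1}=\{y_1>1,\ -2<y_2<0\}\qquad\text{and}\qquad
H_{-1}=\{y_1<-1,\ 0<y_2<2\}.
$$
So $T_m(Qy)$ is a half-line for every $y\in H$, and the mean is infinite by
Proposition~\ref{prop:model}. The proof of that corollary leaves these
constraints out of $T_m$, but they are needed for \eqref{cond} to hold.
\end{Aremark}

\section{Proof of Proposition~\ref{prop:quant}}

\begin{proof}
Let $b=\sup T<\infty$ and $c=\log((2-\alpha)/\alpha)$. The density $f_0$ is
bounded, and $f_0(b-)\geq\phi(b)/\Phi(b)$ because $T\subseteq(-\infty,b)$.
For $t>0$, the substitution $v=b-\epsilon u$ in \eqref{tilt} and dominated
convergence give
$$
F_{t/\epsilon}(b-\epsilon)\ =\
\frac{\int_1^\infty e^{-tu}f_0(b-\epsilon u)\,du}
     {\int_0^\infty e^{-tu}f_0(b-\epsilon u)\,du}
\ \longrightarrow\ e^{-t}\qquad\text{as }\epsilon\searrow0 .
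$$
Both the left-hand side and its limit are strictly decreasing in $t$. Hence
$\epsilon L(b-\epsilon)\to-\log(1-\alpha/2)$ and
$\epsilon U(b-\epsilon)\to-\log(\alpha/2)$, so that
$(b-w)(U(w)-L(w))\to c$ as $w\nearrow b$.

Fix $\rho\in(0,1)$ and set $\epsilon=(1-\kappa)/(\rho f_0(b-))$. For $\kappa$
close to $1$, the event $\{W>b-\epsilon\}$ has probability greater than
$\rho f_0(b-)\epsilon=1-\kappa$, and on this event
$U(W)-L(W)>\rho c/\epsilon$. Therefore
$$
(1-\kappa)\,q(\kappa)\ \geq\ (1-\kappa)\,\frac{\rho c}{\epsilon}
\ =\ \rho^2c\,f_0(b-)\ \geq\ \rho^2c\,\frac{\phi(b)}{\Phi(b)} .
$$
Let $\kappa\nearrow1$ and then $\rho\nearrow1$.
\end{proof}

\end{appendices}

\end{document}
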